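\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\Traj}{\mathrm{Traj}}
\newcommand{\osc}{\mathrm{osc}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
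\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\title{Clusters of the Rayleigh gas mixture model:\\ a short proof of the statistical results\\[0.5em]
\large Fluctuations and large deviations from one response inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a hard sphere gas close to equilibrium in the low density limit, containing a large number, but a vanishing fraction, of tagged particles. Foug\`eres recently described the fluctuations and the large deviations of their empirical measure on short times, by studying the cumulants of all orders. We give a short, self-contained proof of both theorems. It rests on one elementary inequality, which bounds the response of the gas to the insertion of a cluster of trajectories. It uses no hierarchy, no cluster expansion and no case analysis of recollisions. The large deviation lower bound is obtained without its previous restriction to solutions of a biased equation.
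\end{abstract}

\section{Introduction: model and main results}\label{sec:intro}

\subsection{Mathematical context}

In 1975, Oscar Lanford~\cite{La} showed that a dilute gas of hard spheres follows the Boltzmann equation during a fraction of the mean free time. More can be said near equilibrium. Henk van Beijeren, Lanford, Joel Lebowitz and Herbert Spohn~\cite{BLLS} proved that a single tagged sphere obeys the linear Rayleigh--Boltzmann equation at all times. Thierry Bodineau, Isabelle Gallagher and Laure Saint-Raymond~\cite{BGS} made this result quantitative, and Florent Foug\`eres~\cite{F24} improved their rate.

The fluctuations and large deviations around Lanford's limit were obtained on short times by Bodineau, Gallagher, Saint-Raymond and Sergio Simonella~\cite{BGSS23}, from the cumulants of pseudo-trajectories. These authors then gave a second approach~\cite{BGSS22}, in which the real trajectories are grouped into clusters and a cluster expansion is applied to the latter. Since then, Yu Deng, Zaher Hani and Xiao Ma~\cite{DHM} have extended Lanford's theorem to the lifespan of regular solutions. A finite-dimensional central limit theorem on such time intervals is the subject of the preprint~\cite{OAI}.

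In~\cite{F26a}, Foug\`eres introduced a mixture in which the tagged particles are numerous enough to have an empirical measure. In~\cite[Theorems~1.1 and~1.2]{F26b}, he determined its fluctuations and large deviations. His proof expands the cumulants of every order over dynamics trees, bounds them, and removes the cycles by a detailed study of the collision geometry. For tightness and for the large deviation lower bound, it refers to~\cite{BGSS23}. We know of no other proof of these two theorems.

The proof given here comes from three observations.
\begin{enumerate}
\item The tags do not affect the motion. Summing over them turns an exponential moment into the partition function of a slightly perturbed equilibrium gas. Both theorems follow once its logarithm is shown to be almost linear in the perturbation, so it is enough to bound one second derivative.
\item This second derivative measures how the gas responds to the insertion of one cluster. The response satisfies a closed inequality, which is a contraction on short times (Lemma~\ref{lem:response}).
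\item The first derivative is the law of one particle at equilibrium. The same inequality identifies its limit, after an average over Galilean boosts. Recollisions inside a cluster need no study, because collisions between distinct clusters already account for the whole collision frequency, which is known by stationarity.
\end{enumerate}

Several ingredients are borrowed. The description of the trajectories as a hard-core gas of clusters, and the bound on their size through relative translations, are those of~\cite{BGSS22}, where the notion of dynamical cluster is traced back to Sinai. For the link with coagulation, see~\cite{PSW}. Interpolating the activity in place of a cluster expansion is the method of Marcus Michelen and Will Perkins~\cite{MP} for repulsive gases, and our smallness condition is of the type introduced in~\cite{KP}. The average over boosts is a variant of the usual integration over velocities~\cite{GST}. Discarding recollisions by a mass argument is classical for the Lorentz gas~\cite{Sp}. The last step follows the proof of Sanov's theorem in~\cite[Section~6.2]{DZ}.

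Section~\ref{sec:intro} presents the model and the results. Section~\ref{sec:clusters} studies the clusters and the cumulant generating function. The geometric part of the argument is postponed to Section~\ref{sec:geom}, and Section~\ref{sec:proofs} deduces the two theorems. Appendix~\ref{app} states the textbook results that we use. Apart from the existence of the flow, no result on hard spheres is assumed.

\subsection{Microscopic hard sphere model}

Let $d\geq2$ and $\mD=\T^d\times\R^d$, where $\T^d=\R^d/\Z^d$. A configuration of $N$ spheres of diameter $\eps$ is a point of
\[
\mD^\eps_N=\{(z_1,\dots,z_N)\in\mD^N:\ z_i=(x_i,v_i),\ |x_i-x_j|>\eps\text{ for }i\neq j\}.
\]
The spheres move freely until two of them satisfy $x_j-x_i=\eps\omega$ with $|\omega|=1$. Their velocities then become
\[
v_i'=v_i-\langle v_i-v_j,\omega\rangle\omega,\qquad v_j'=v_j+\langle v_i-v_j,\omega\rangle\omega .
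\]
Outside a null set of initial data, the collisions are binary, occur at distinct times and do not accumulate~\cite{Al,GST}. The flow preserves the Lebesgue measure and the kinetic energy. It commutes with the Galilean transformations $(x,v)\mapsto(x+y+tu,v+u)$.

The trajectory $\bz_i$ of a particle on $[0,t]$ belongs to the set $\Omega_t$ of right-continuous paths $\bz=(\bx,\bv)$ such that $\bv$ is piecewise constant and $\dot\bx=\bv$. We give $\Omega_t$ the $\sigma$-field generated by the evaluations. The integral of a function $F$ against a measure $R$ is written $R[F]$.

\subsection{Statistical grand canonical description}

Fix $\beta>0$, the Maxwellian $M(v)=(\beta/2\pi)^{d/2}e^{-\beta|v|^2/2}$, and a measurable perturbation satisfying, as in~\cite{F26b},
\[
0\leq\varphi_0(x,v)\leq C_0\,e^{\beta|v|^2/4}.
\]
Each particle carries a fixed tag $\ell_i\in\{0,1\}$. The initial law $\Pro$ of the number of particles, their states and their tags has a density proportional to
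\[
\frac1{N!}\,\ind_{\mD^\eps_N}\prod_{\ell_i=0}\mu M(v_i)\prod_{\ell_i=1}\lambda M(v_i)\varphi_0(z_i).
\]
All limits are taken in the scaling
\begin{equation}\label{eq:scaling}
\eps\to0,\qquad \mu\eps^{d-1}=1,\qquad\lambda\to\infty,\qquad p:=\lambda/\mu\to0 .
\end{equation}
The empirical measure of the tagged particles and its fluctuation field are
\[
\tilde\pi^\eps_t=\frac1\lambda\sum_{\ell_i=1}\delta_{\bz_i(t)},\qquad
\zeta^\eps_t=\sqrt\lambda\,\bigl(\tilde\pi^\eps_t-\E\tilde\pi^\eps_t\bigr).
\]

\subsection{Linear Rayleigh--Boltzmann equation}

With $v'=v-\langle v-v_*,\omega\rangle\omega$, set
\[
\mL g(x,v)=\int_{\R^d}\int_{\mathbb S^{d-1}}\bigl[g(x,v')-g(x,v)\bigr]M(v_*)\langle v-v_*,\omega\rangle_+\dd\omega\dd v_* .
\]
The operator $v\cdot\nabla_x+\mL$ generates a Markov process with paths in $\Omega_t$. It does not explode, since $\mL|v|\leq C(1+|v|)$. Let $\bP$ be its law when started from $M\dd z$, and let
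\[
\bQ(\mathrm d\bz)=\varphi_0(\bz(0))\,\bP(\mathrm d\bz).
\]
As $\mL$ is symmetric in $L^2(M\dd z)$, the marginal of $\bQ$ at time $t$ is $M\varphi(t)\dd z$, where $\varphi$ solves the linear Rayleigh--Boltzmann equation
\[
\partial_t\varphi+v\cdot\nabla_x\varphi=\mL\varphi,\qquad\varphi(0)=\varphi_0 .
\]

\subsection{Main results: fluctuations and large deviations}

We write $\Traj([0,t],X)$ for the space of c\`adl\`ag paths in $X$, with the Skorokhod topology. An \emph{observable} is a bounded measurable function on $\mD$ that is Lipschitz in $x$, uniformly in $v$. It is \emph{normalized} if it is bounded by $1/2$ and its Lipschitz constant is at most~$1$.

\begin{theo}[Convergence of the fluctuation field]\label{theo:fluct}
There is a time $T>0$, depending only on $d$ and $\beta$, with the following property. In the scaling~\eqref{eq:scaling}, for all observables $g_1,\dots,g_k$, the process $(\zeta^\eps_t[g_j])_{j\leq k}$ converges in law in $\Traj([0,T],\R^k)$. The limit is a continuous centered Gaussian process, with covariance
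\[
\E\bigl[\zeta_s[g]\,\zeta_t[h]\bigr]=\bQ\bigl[g(\bz(s))\,h(\bz(t))\bigr].
\]
In particular,
\[
\E\bigl[\zeta_t[g]\,\zeta_t[h]\bigr]=\int_\mD M(v)\varphi(t,z)g(z)h(z)\dd z .
\]
The field $\zeta^\eps$ converges in law in $\Traj([0,T],\mathcal S'(\mD))$. It also converges for every distance $\sum_j2^{-j}|(\zeta-\zeta')[g_j]|$ built on normalized observables.
\end{theo}

Let $\mM(\mD)$ be the space of finite nonnegative measures on $\mD$, with the weak topology. Let $\mathbb B_t$ be the set of measurable functions $h$ on $[0,t]\times\mD$ such that $h-\beta|v|^2/4$ is bounded above, and whose derivative along free flight, $\mathrm Dh=(\partial_s+v\cdot\nabla_x)h$, is bounded. For $h\in\mathbb B_t$ and $\fv\in\Traj([0,t],\mM(\mD))$, define
\[
\{h,\fv\}=\fv_t[h(t)]-\int_0^t\fv_s[\mathrm Dh(s)]\dd s,\qquad
H_h(\bz)=h(t,\bz(t))-\int_0^t\mathrm Dh(s,\bz(s))\dd s,
\]
and
\begin{equation}\label{def:Lambda}
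\mI(t,h)=\bQ\bigl[e^{H_h}\bigr],\qquad
\Lambda(t,\fv)=\sup_{h\in\mathbb B_t}\Bigl[\{h,\fv\}-\mI(t,h)+\mI(t,0)\Bigr].
\end{equation}
The supremum is over the functions $h$ for which these terms are finite.

\begin{theo}[Large deviations of the empirical measure]\label{theo:LD}
Let $T$ be as above and $t\in(0,T]$. In the scaling~\eqref{eq:scaling}, for every closed set $\mathbf F$ and every open set $\mathbf O$ of $\Traj([0,t],\mM(\mD))$,
\begin{align*}
\limsup_{\eps\to0}\frac1\lambda\log\Pro(\tilde\pi^\eps\in\mathbf F)&\leq-\inf_{\fv\in\mathbf F}\Lambda(t,\fv),\\
\liminf_{\eps\to0}\frac1\lambda\log\Pro(\tilde\pi^\eps\in\mathbf O)&\geq-\inf_{\fv\in\mathbf O}\Lambda(t,\fv).
\end{align*}
\end{theo}

These statements contain Theorems~1.1 and~1.2 of~\cite{F26b}. There, the second infimum is restricted to the strong solutions of a biased linear Boltzmann equation, which gives a weaker bound. The functional $\mI$ is written there as the Duhamel series of the expectation in~\eqref{def:Lambda}. Two signs vary within~\cite{F26b}, and we have fixed them. The transport operator is always $\partial_s+v\cdot\nabla_x$. The constant $\mI(t,0)=\int M\varphi_0$, equal to $1$ for normalized data, enters~\eqref{def:Lambda} with a plus sign. This is the sign used in the proof in~\cite{F26b}, and the one for which $\Lambda$ vanishes on the typical path.

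As in~\cite{F26b}, the results hold on short times. We do not recover the limits of the higher cumulants or the Hamilton--Jacobi description of $\mI$, also obtained there, since the two theorems do not require them.

In what follows, $\eps$ is small, and $C$ denotes constants depending only on $d$, $\beta$ and $C_0$.

\section{Clusters of the nonideal Rayleigh gas}\label{sec:clusters}

\subsection{Cumulant generating function}

For $H$ bounded and measurable on $\Omega_T$, set
\[
\Pi^\eps[H]=\frac1\lambda\sum_{\ell_i=1}H(\bz_i),\qquad
\mathfrak G_\eps[H]=\log\E\exp\bigl(\lambda\Pi^\eps[H]\bigr).
\]
We abbreviate $\varphi_0(\bz(0))F(\bz)$ to $\varphi_0F(\bz)$. The trajectories do not depend on the tags, so summing over the tags gives
\begin{equation}\label{eq:G}
\mathfrak G_\eps[H]=\Phi(e^H)-\Phi(1),
\end{equation}
where
\[
\Phi(F)=\log\sum_{N\geq0}\frac{\mu^N}{N!}\int_{\mD^\eps_N}\prod_{i=1}^N\bigl(1+p\,\varphi_0F(\bz_i)\bigr)M(v_i)\dd z_i .
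\]
The sum is finite at fixed $\eps$, so $e^\Phi$ is a polynomial in $F$.

For a centered isotropic Gaussian weight $G(v)$, let $\E^G$ be the expectation for the untagged gas whose density is proportional to $\frac{\mu^N}{N!}\ind_{\mD^\eps_N}\prod_iG(v_i)$. This gas is stationary, and its $k$-point densities are at most $\mu^kG^{\otimes k}$. The trajectory of a typical particle is described by the measure
\[
P^\eps_G[F]=\frac1\mu\,\E^G\sum_iF(\bz_i).
\]
At each time, the marginal of $P^\eps_M$ is $a_\eps M\dd z$, where $a_\eps$ is the probability that a fixed ball of radius $\eps$ contains no center. Since $\mu\eps^d=\eps$, we have $1-C\eps\leq a_\eps\leq1$.

Besides $M$, we use a hotter weight $W(v)=c\,e^{-\beta|v|^2/8}$. The constant $c=c(d,\beta)$ is chosen so large that
\begin{equation}\label{eq:W}
M(v+u)\leq W(v)\ \text{ for }|u|\leq1,\qquad
2e^{\beta|v|^2/4}M(v)\leq e^{-\beta(1+|v|^2)/8}\,W(v).
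\end{equation}

\subsection{Dynamical clusters}

A \emph{cluster} on $[0,t]$ is a finite configuration $\gamma$ whose particles, evolving on their own, have a connected collision graph on $[0,t]$. We identify it with the set of its $n(\gamma)$ trajectories. Its \emph{mass}
\[
m(\gamma)=\sum_{\bz\in\gamma}\bigl(1+|\bv(s)|^2\bigr)\geq n(\gamma)
\]
does not depend on $s$. Two clusters \emph{overlap}, written $\gamma\sim\gamma'$, if a trajectory of one comes within distance $\eps$ of a trajectory of the other at some time in $[0,t]$. On the clusters of size $n$, define
\[
\mathrm d\nu^G_t=\frac{\mu^n}{n!}\prod_{i=1}^nG(v_i)\dd z_i .
\]

For any finite measure $\sigma$ on clusters, let
\[
\Xi(\sigma)=\sum_{k\geq0}\frac1{k!}\int\prod_{a<b}\ind_{\gamma_a\not\sim\gamma_b}\dd\sigma(\gamma_1)\cdots\mathrm d\sigma(\gamma_k).
\]
Dividing the integrand by $\Xi(\sigma)$ defines a random family $\Gamma$ of non-overlapping clusters, the \emph{hard-core gas of activity $\sigma$}. Its expectation is denoted by $\langle\cdot\rangle_\sigma$.

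Every configuration of spheres splits into the connected components of its collision graph, and these are non-overlapping clusters. Conversely, non-overlapping clusters do not disturb each other when they are put together. There are $N!/(k!\,n_1!\cdots n_k!)$ ways of distributing the labels, for each ordered list of sizes $n_1,\dots,n_k$. Hence, under $\E^G$, the clusters on $[0,t]$ form the hard-core gas of activity $\nu^G_t$. For the same reason,
\begin{equation}\label{eq:PhiXi}
\Phi(F)=\log\Xi\bigl(w_F\,\nu^M_T\bigr),\qquad w_F(\gamma)=\prod_{\bz\in\gamma}\bigl(1+p\,\varphi_0F(\bz)\bigr).
\end{equation}

\subsection{Bounding the clusters on short times}

\begin{lemm}[Cluster bounds]\label{lem:clusters}
There is $T\in(0,1]$, depending only on $d$ and $\beta$, such that for $t\leq T$, for $j\in\{1,2,3\}$ and for every cluster $\gamma$ on $[0,t]$,
\begin{gather}
\int_{n\geq j}m^4\dd\nu^W_t\leq C\mu\,t^{j-1},\label{eq:size}\\
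\int_{\gamma'\sim\gamma}m(\gamma')^2\dd\nu^W_t(\gamma')\leq C(t+\eps)\,m(\gamma)\leq\min\Bigl(\frac12,\frac\beta{16}\Bigr)m(\gamma).\label{eq:overlap}
\end{gather}
\end{lemm}

\begin{proof}
\textbf{First step: one contact.} Let $\kappa$ be the volume of the unit ball of $\R^{d-1}$. A ball of radius $\eps$ that follows a polygonal line of length $l$ sweeps, outside its initial position, a volume at most $\kappa\eps^{d-1}l=\kappa l/\mu$. Moreover, $|v-w|\leq(1+|v|^2)(1+|w|^2)$. Take two groups of particles of masses $m$ and $m'$, each evolving on its own, and translate the first by $y\in\T^d$. Summing over pairs of particles, we get
\begin{equation}\label{eq:sweep}
\bigl|\{y:\text{the groups are apart at time }t_1\text{ and meet during }(t_1,t_2]\}\bigr|\leq\frac\kappa\mu\,(t_2-t_1)\,mm' .
\end{equation}

\textbf{Second step: size of the clusters.} Fix initial velocities $v_1,\dots,v_n$ outside a null set. Put $m_i=1+|v_i|^2$ and $m_A=\sum_{i\in A}m_i$. For $A\subset\{1,\dots,n\}$, let $q_A(t)$ be the volume of the initial positions for which the particles of $A$ form a cluster on $[0,t]$.

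If $|A|\geq2$, the collision that makes $A$ connected is the first contact between two parts $B$ and $B'$. These have evolved on their own until then, and became connected at earlier times $\tau_B$ and $\tau_{B'}$. Translating $B$ changes neither of these times. We apply~\eqref{eq:sweep} with $t_1=\max(\tau_B,\tau_{B'})$ and $t_2=t$, and write $(t-t_1)_+=\int_0^t\ind_{\tau_B\leq\tau}\ind_{\tau_{B'}\leq\tau}\dd\tau$. This gives
\[
q_A(t)\leq\frac\kappa\mu\sum_{\{B,B'\}}m_Bm_{B'}\int_0^tq_B(\tau)\,q_{B'}(\tau)\dd\tau,
\]
where the sum runs over the partitions of $A$ into two parts. By induction on $|A|$,
\[
q_A(t)\leq\Bigl(\frac{\kappa t}\mu\Bigr)^{|A|-1}\sum_{\text{trees on }A}\ \prod_{\text{edges }ij}m_im_j
=\Bigl(\frac{\kappa t}\mu\Bigr)^{|A|-1}m_A^{|A|-2}\prod_{i\in A}m_i .
\]
Indeed, joining a tree on $B$ to a tree on $B'$ by one edge produces each tree on $A$ exactly $|A|-1$ times, and the time integral contributes a factor $1/(|A|-1)$. The equality is the weighted Cayley formula.

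With $b=\beta/16$, we have $m^{n+2}\leq(n+2)!\,b^{-n-2}e^{bm}$. Therefore
\[
\int_{n(\gamma)=n}m^4\dd\nu^W_t\leq\mu(\kappa t)^{n-1}\frac{(n+2)!}{n!\,b^{n+2}}\Bigl(\int(1+|v|^2)e^{b(1+|v|^2)}W(v)\dd v\Bigr)^n\leq C\mu\,(Ct)^{n-1}.
\]
For small $t$, summing over $n\geq j$ proves~\eqref{eq:size}.

\textbf{Last step: overlaps.} The translates of $\gamma'$ that overlap $\gamma$ at time $0$ fill a volume at most $C\eps^dm(\gamma)m(\gamma')$. The other overlapping translates are covered by~\eqref{eq:sweep}. As $\nu^W_t$ is translation invariant, the integral in~\eqref{eq:overlap} is at most $C(t+\eps)\mu^{-1}m(\gamma)\int m^3\dd\nu^W_t$. We conclude by~\eqref{eq:size}, after decreasing $T$.
\end{proof}

\subsection{Response to the insertion of a cluster}

Let $\sigma^\gamma$ be the restriction of $\sigma$ to the clusters that do not overlap $\gamma$. For $f\in L^1(\sigma)$, put $S_f=\sum_{\gamma\in\Gamma}f(\gamma)$ and
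\[
\rho_\sigma(\gamma)=\frac{\Xi(\sigma^\gamma)}{\Xi(\sigma)}\leq1,\qquad
\Delta_\sigma f(\gamma)=\langle S_f\rangle_{\sigma^\gamma}-\langle S_f\rangle_\sigma,\qquad
K_\sigma f(\gamma)=\int_{\gamma'\sim\gamma}f\dd\sigma .
\]
Thus $\Delta_\sigma f(\gamma)$ is the change in the mean of $S_f$ when the gas has to make room for $\gamma$. Singling out one cluster in the series defining $\Xi$ gives the Georgii--Nguyen--Zessin identity
\begin{equation}\label{eq:GNZ}
\Bigl\langle\sum_{\gamma\in\Gamma}Y(\gamma,\Gamma\setminus\{\gamma\})\Bigr\rangle_\sigma=\int\rho_\sigma(\gamma)\,\langle Y(\gamma,\cdot)\rangle_{\sigma^\gamma}\dd\sigma(\gamma).
\end{equation}
In particular, $\langle S_f\rangle_\sigma=\int f\rho_\sigma\dd\sigma$. If $\sigma_r$ depends polynomially on a parameter $r$, differentiating the series term by term gives in the same way
\begin{equation}\label{eq:deriv}
\frac{\mathrm d}{\mathrm dr}\log\Xi(\sigma_r)=\int\rho_{\sigma_r}\dd\dot\sigma_r,\qquad
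\frac{\mathrm d}{\mathrm dr}\langle S_f\rangle_{\sigma_r}=\int\bigl(f+\Delta_{\sigma_r}f\bigr)\rho_{\sigma_r}\dd\dot\sigma_r .
\end{equation}

\begin{lemm}[Response inequality]\label{lem:response}
Let $t\leq T$, $0\leq\sigma\leq\nu^W_t$ and $f\in L^1(\sigma)$. Then
\[
\rho_\sigma\geq e^{-K_\sigma1}\qquad\text{and}\qquad|\Delta_\sigma f|\leq\sum_{k\geq1}K_\sigma^k|f| .
\]
\end{lemm}

\begin{proof}
Take $0\leq\tilde\sigma\leq\sigma$ and a cluster $\gamma$. We interpolate between $\tilde\sigma^\gamma$ and $\tilde\sigma$ by
\[
\sigma_r=\tilde\sigma^\gamma+r\,\ind_{\{\cdot\,\sim\gamma\}}\tilde\sigma\leq\sigma,\qquad0\leq r\leq1 .
\]
The first formula in~\eqref{eq:deriv}, with $\tilde\sigma=\sigma$, gives the bound on $\rho_\sigma$. The second gives
\[
|\Delta_{\tilde\sigma}f(\gamma)|\leq\int_0^1\int_{\gamma'\sim\gamma}\bigl(|f|+|\Delta_{\sigma_r}f|\bigr)\dd\sigma\dd r .
\]
So if a function $B$ bounds $|\Delta_{\tilde\sigma}f|$ for all $\tilde\sigma\leq\sigma$, then so does $K_\sigma|f|+K_\sigma B$. We may start from $B=2\|f\|_{L^1(\sigma)}\,m$. After $k$ iterations, the remainder $K^k_\sigma B$ is at most $2^{-k}B$ by~\eqref{eq:overlap}.
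\end{proof}

\subsection{Bounding the second derivative}

We write $\partial_U$ for the derivative with respect to $F$ in the direction $U$.

\begin{prop}[The functional $\Phi$ is almost linear]\label{prop:linear}
Let $F,U,V$ be bounded measurable functions on $\Omega_T$, with $0\leq pC_0F\leq1$. Then $\partial_U\Phi(0)=\lambda P^\eps_M[\varphi_0U]$, and
\[
|\partial_U\Phi(F)|\leq C\lambda\,P^\eps_W[|U|],\qquad
|\partial_V\partial_U\Phi(F)|\leq C\lambda p\,\|V\|_\infty\,P^\eps_W[|U|].
\]
\end{prop}

\begin{proof}
The value of $\partial_U\Phi(0)$ is read off the definition of $\Phi$. We drop the index $T$, and put $w=w_F$, $\sigma=w\nu^M$ and $f=\partial_Vw/w$. By~\eqref{eq:PhiXi} and the first formula in~\eqref{eq:deriv},
\[
\partial_U\Phi(F)=\int\rho_\sigma\,\partial_Uw\dd\nu^M .
\]
The same formula, applied to $\sigma^\gamma$ and to $\sigma$, gives $\partial_V\log\rho_\sigma=\Delta_\sigma f$. Hence
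\begin{equation}\label{eq:second}
\partial_V\partial_U\Phi(F)=\int\rho_\sigma\,\bigl(\partial_V\partial_Uw+\partial_Uw\,\Delta_\sigma f\bigr)\dd\nu^M .
\end{equation}

Let $\bar\nu=e^{-\beta m/8}\nu^W$ and $\bar U(\gamma)=\sum_{\bz\in\gamma}|U(\bz)|$. Each factor of $w$ is at most $2e^{\beta|\bv(0)|^2/4}$, so~\eqref{eq:W} yields
\[
\sigma\leq\bar\nu,\qquad|\partial_Uw|\,\nu^M\leq Cp\,\bar U\,\bar\nu,\qquad|\partial_V\partial_Uw|\,\nu^M\leq Cp^2\|V\|_\infty\,m\,\bar U\,\bar\nu .
\]
The middle bound, applied to $V$, and~\eqref{eq:overlap} give $K_\sigma|f|\leq Cp\|V\|_\infty m$. Since $K_\sigma m\leq m/2$, Lemma~\ref{lem:response} gives $|\Delta_\sigma f|\leq Cp\|V\|_\infty m$. We obtain
\[
|\partial_U\Phi(F)|\leq Cp\int m\,\bar U\dd\bar\nu,\qquad
|\partial_V\partial_U\Phi(F)|\leq Cp^2\|V\|_\infty\int m\,\bar U\dd\bar\nu .
\]
Finally, $\rho_{\nu^W}\geq e^{-\beta m/16}$ by Lemma~\ref{lem:response} and~\eqref{eq:overlap}. Thus $me^{-\beta m/8}\leq C\rho_{\nu^W}$, and~\eqref{eq:GNZ} gives
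\[
\int m\,\bar U\dd\bar\nu\leq C\int\bar U\rho_{\nu^W}\dd\nu^W=C\mu\,P^\eps_W[|U|].\qedhere
\]
\end{proof}

\subsection{Convergence of the cumulant generating function}

It remains to identify the linear part of $\Phi$. The next statement is a total variation form of the classical limit for one tagged particle~\cite{BLLS,BGS}. We prove it in Section~\ref{sec:geom}.

\begin{prop}[Law of one trajectory]\label{prop:one}
For every measurable $F$ on $\Omega_T$ with $|F|\leq1$, we have $|P^\eps_M[F]-\bP[F]|\leq C\eps^{1/4}$.
\end{prop}

The initial marginals of $P^\eps_M$ and $\bP$ are at most $M\dd z$, and $M\varphi_0$ is integrable. Truncating $\varphi_0$, we deduce that $P^\eps_M[\varphi_0F]\to\bQ[F]$, uniformly over $|F|\leq1$.

\begin{prop}[Convergence of the cumulant generating function]\label{prop:conv}
Let $H$ be bounded and measurable on $\Omega_T$, and let $\psi(\theta)=\mathfrak G_\eps[\theta H]$. Then
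\begin{equation}\label{eq:conv}
\lambda^{-1}\mathfrak G_\eps[H]\to\bQ[e^H-1],\qquad
\lambda^{-1}\psi''(\theta)\to\bQ[H^2e^{\theta H}]\ \text{ uniformly for }|\theta|\leq1 .
\end{equation}
If $|H|\leq1$ and $|\theta|\leq1$, then moreover
\begin{equation}\label{eq:bern}
|\psi'(0)|+\psi''(\theta)\leq C\lambda\,P^\eps_W[|H|].
\end{equation}
\end{prop}

\begin{proof}
Since $p\to0$, Proposition~\ref{prop:linear} applies to any uniformly bounded family of nonnegative functions $F$. As $P^\eps_W[1]\leq C$, integrating the second derivative along the segment from $0$ to $F$ gives
\[
\Phi(F)-\Phi(0)=\lambda P^\eps_M[\varphi_0F]+O(\lambda p),\qquad
\partial_U\Phi(F)=\lambda P^\eps_M[\varphi_0U]+O(\lambda p\|U\|_\infty).
\]
With~\eqref{eq:G}, this proves the first limit. For $F=e^{\theta H}$, the chain rule gives
\[
\psi'(\theta)=\partial_{FH}\Phi(F),\qquad\psi''(\theta)=\partial_{FH^2}\Phi(F)+\partial_{FH}\partial_{FH}\Phi(F),
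\]
the directions being held fixed. The second limit and~\eqref{eq:bern} follow from the estimates above and Proposition~\ref{prop:linear}.
\end{proof}

\section{Geometric control of the collisions of one particle}\label{sec:geom}

This section proves Proposition~\ref{prop:one}. We show that over a short time step, a particle of the equilibrium gas almost follows the Markov rule, whatever its past. Fix $0\leq s<s+\delta\leq T$ with $\delta\geq\eps$, and a measurable function $F$ on $\Omega_{s+\delta}$ with $|F|\leq1$.

\subsection{Parametrizing the next collision}

Let $\mT$ be the set of pairs $(z,z_*)\in\mD^2$ such that $\delta|v-v_*|\leq1/4$ and
\[
x_*=x+(v-v_*)\tau+\eps\omega\quad\text{for some }\tau\in(0,\delta]\text{ and }\omega\in\mathbb S^{d-1}\text{ with }\langle v-v_*,\omega\rangle>0 .
\]
The velocity cutoff prevents any winding around the torus. So $(\tau,\omega)$ is unique, and two such particles, left alone, collide exactly once in the next $\delta$ units of time. We have
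\begin{equation}\label{eq:jac}
\mu\dd x_*=\langle v-v_*,\omega\rangle_+\dd\tau\dd\omega .
\end{equation}

For $\bz\in\Omega_s$, let $F_0(\bz)$ be the value of $F$ on the free continuation of $\bz$. If $(\bz(s),z_*)\in\mT$, let $F_0(\bz)+F_1(\bz,z_*)$ be its value on the continuation that collides once, with $z_*$. Otherwise put $F_1(\bz,z_*)=0$. Let $\mB F(\bz)$ be the mean of $F$ when $\bz$ is continued by the Markov process. Then
\begin{equation}\label{eq:markov}
\Bigl|\mB F(\bz)-F_0(\bz)-\mu\int F_1(\bz,z_*)M(v_*)\dd z_*\Bigr|\leq C\delta^2\bigl(1+|\bv(s)|^2\bigr).
\end{equation}
Indeed, by~\eqref{eq:jac}, the integral is the contribution to $\mB F-F_0$ of the paths with one jump, up to the velocity cutoff and the exponential survival factor. The jump rate is at most $C(1+|v|)$, and $|v'|\leq|v|+|v_*|$. So the cutoff, the survival factor and the paths with two or more jumps each cost at most
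\[
C\delta^2\int|v-v_*|\,(1+|v|+|v_*|)\,M(v_*)\dd v_*,\qquad v=\bv(s).
\]

\subsection{Discarding multiple collisions}

\begin{lemm}\label{lem:multiple}
We have
\[
\E^M\sum_i\Bigl|F(\bz_i)-F_0(\bz_i)-\sum_{j\neq i}F_1(\bz_i,\bz_j(s))\Bigr|\leq C\mu\delta^2 .
\]
\end{lemm}

\begin{proof}
By stationarity, the clusters on $[s,s+\delta]$ form the hard-core gas of activity $\sigma=\nu^M_\delta\leq\nu^W_\delta$. Call an ordered pair $(i,j)$ \emph{isolated} if it lies in $\mT$ at time $s$ and $\{i,j\}$ is one of these clusters. The sum in the statement is at most twice the number of the following exceptions.

\emph{Pairs in $\mT$ that are not isolated.} The mean number of pairs in $\mT$ is at most $\mu^2\int_\mT M^{\otimes2}$. By~\eqref{eq:GNZ}, the mean number of isolated pairs is $\mu^2\int_\mT\rho_\sigma M^{\otimes2}$. Lemma~\ref{lem:response} and~\eqref{eq:overlap} give $1-\rho_\sigma\leq C\delta m$. By~\eqref{eq:jac}, the difference is at most $C\mu\delta^2$.

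\emph{Particles that collide during $[s,s+\delta]$ without belonging to an isolated pair.} Those in clusters of size at least $3$ number at most $C\mu\delta^2$ on average, by~\eqref{eq:size}. The others belong to clusters of size $2$ with $\delta|v-v_*|>1/4$. Their mean number is at most
\[
\mu\int\kappa\delta|v-v_*|\,\ind_{\delta|v-v_*|>1/4}\,M(v)M(v_*)\dd v\dd v_*\leq C\mu\delta^2 .\qedhere
\]
\end{proof}

\subsection{The cost of two contacts}

From now on, clusters are taken on $[0,s]$, and $\sigma=\nu^M_s$. Let $N_\mT(\gamma,\gamma'')$ be the number of pairs $(\bz,\bz'')\in\gamma\times\gamma''$ that lie in $\mT$ at time $s$. The clusters that overlap a given one have a total activity of order $1$. The next lemma shows that requiring a second contact, after time $s$, makes this activity small.

\begin{lemm}\label{lem:two}
For all clusters $\gamma'$ and $\gamma''$, possibly equal,
\[
\int\ind_{\gamma\sim\gamma'}\,N_\mT(\gamma,\gamma'')\dd\sigma(\gamma)\leq C\sqrt\eps\,m(\gamma')^2\,m(\gamma'')^2 .
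\]
\end{lemm}

\begin{proof}
Let $\gamma^{y,u}$ be the image of $\gamma$ under $(x,v)\mapsto(x+y+tu,v+u)$. This map preserves the set of clusters and the Lebesgue measure. By~\eqref{eq:W}, for $|u|\leq1$ and any function $Y\geq0$,
\[
\int Y(\gamma)\dd\sigma(\gamma)\leq\int Y(\gamma^{y,u})\dd\nu^W_s(\gamma).
\]
We average this inequality over $y\in\T^d$ and $|u|\leq1$.

Fix $\gamma$, and choose the particles involved in the two contacts. There are at most $m(\gamma)^2m(\gamma')m(\gamma'')$ choices. The two contacts imply
\[
|y+t_1u-c_1(t_1)|\leq\eps\ \text{ for some }t_1\in[0,s],\qquad
|y+t_2u-c_2(t_2)|\leq\eps\ \text{ for some }t_2\in[s,s+\delta].
\]
Here $c_1$ and $c_2$ are the relative positions of the chosen particles, continued freely after time $s$. They do not depend on $(y,u)$. Both distances are $\bV$-Lipschitz in time, with $\bV=1+m(\gamma)^{1/2}+m(\gamma')^{1/2}+m(\gamma'')^{1/2}$.

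Put $\eta=\eps/\bV$. At the price of replacing $\eps$ by $2\eps$, we may take $t_1=s-j\eta$ and $t_2=s+j'\eta$, with integers $0\leq j,j'\leq1/\eta$. Fix $j$ and $j'$. Subtracting the two conditions confines $(j+j')\eta u$ to a ball of radius $4\eps$ modulo $\Z^d$. As $(j+j')\eta\leq1$ and $d\geq2$, the admissible $u$ fill a volume at most
\[
C\min\Bigl(1,\frac{\bV}{j+j'}\Bigr)^d\leq C\,\bV^{3/2}(1+j+j')^{-3/2}.
\]
Given $u$, the admissible $y$ fill a volume at most $C\eps^d$. Summing over $j$ and $j'$, the admissible pairs $(y,u)$ fill a volume at most
\[
C\eps^d\,\bV^{3/2}\eta^{-1/2}=C\,\bV^2\sqrt\eps/\mu .
\]
Since $\bV^2\leq16\,m(\gamma)m(\gamma')m(\gamma'')$ and $\int m^3\dd\nu^W_s\leq C\mu$, the lemma follows.
\end{proof}

\subsection{Molecular chaos}

\begin{lemm}\label{lem:chaos}
Let $Y(\bz,z_*)$ be measurable on $\Omega_s\times\mD$, with $|Y(\bz,z_*)|\leq2\,\ind_\mT(\bz(s),z_*)$. Then
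\begin{equation}\label{eq:chaos}
\E^M\sum_{i\neq j}Y(\bz_i,\bz_j(s))=\mu^2\iint Y(\bz,z_*)M(v_*)\dd z_*\dd P^\eps_M(\bz)+O(\mu\sqrt\eps).
\end{equation}
\end{lemm}

\begin{proof}
\textbf{First step: distinct clusters.} For $\bz\in\Omega_s$, put $f_\bz(\gamma'')=\sum_{\bz''\in\gamma''}Y(\bz,\bz''(s))$. By~\eqref{eq:GNZ}, the pairs $(i,j)$ belonging to distinct clusters contribute
\[
\int\rho_\sigma(\gamma)\sum_{\bz\in\gamma}\Bigl(\langle S_{f_\bz}\rangle_\sigma+\Delta_\sigma f_\bz(\gamma)\Bigr)\dd\sigma(\gamma).
\]
By stationarity, $\langle S_{f_\bz}\rangle_\sigma=a_\eps\mu\int Y(\bz,z_*)M(v_*)\dd z_*$. So the first part is the main term of~\eqref{eq:chaos}, up to $O(\mu\eps)$. By Lemma~\ref{lem:response}, the second part is bounded by
\[
2\sum_{k\geq1}\int\ind_{\gamma\sim\gamma_1}\ind_{\gamma_1\sim\gamma_2}\cdots\ind_{\gamma_{k-1}\sim\gamma_k}\,N_\mT(\gamma,\gamma_k)\dd\sigma(\gamma)\dd\sigma(\gamma_1)\cdots\mathrm d\sigma(\gamma_k).
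\]
We integrate over $\gamma$ first, using Lemma~\ref{lem:two}. By~\eqref{eq:overlap} and~\eqref{eq:size}, the result is at most
\[
C\sqrt\eps\sum_{k\geq1}\int m^2\,K_\sigma^{k-1}(m^2)\dd\sigma\leq C\sqrt\eps\sum_{k\geq1}2^{1-k}\int m^4\dd\sigma\leq C\mu\sqrt\eps .
\]

\textbf{Second step: same cluster.} Apply the first step to $Y=\ind_\mT$. The pairs in $\mT$ that belong to distinct clusters have mean number at least $\mu^2\int_\mT M^{\otimes2}-C\mu\sqrt\eps$. All the pairs in $\mT$ together have mean number at most $\mu^2\int_\mT M^{\otimes2}$. Hence those inside a single cluster have mean number at most $C\mu\sqrt\eps$. For any $Y$, their contribution to~\eqref{eq:chaos} is therefore $O(\mu\sqrt\eps)$.
\end{proof}

\subsection{Conclusion}

Combining Lemma~\ref{lem:multiple}, Lemma~\ref{lem:chaos} with $Y=F_1$, and~\eqref{eq:markov}, we get
\[
\bigl|P^\eps_M[F]-P^\eps_M[\mB F]\bigr|\leq C(\delta^2+\sqrt\eps).
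\]
The function $\mB F$ is measurable on $\Omega_s$ and bounded by $1$, so this estimate can be iterated. Take $\delta=T/\lceil\eps^{-1/4}\rceil$, and go back from time $T$ to time $0$, where the marginal of $P^\eps_M$ is $a_\eps M\dd z$. By the Markov property of $\bP$,
\[
\bigl|P^\eps_M[F]-a_\eps\bP[F]\bigr|\leq C\delta^{-1}(\delta^2+\sqrt\eps)\leq C\eps^{1/4}.
\]
This proves Proposition~\ref{prop:one}.\qed

\section{Proof of the fluctuation and large deviation results}\label{sec:proofs}

For $H$ bounded and measurable on $\Omega_T$, write $\zeta^\eps[H]=\sqrt\lambda\,(\Pi^\eps[H]-\E\Pi^\eps[H])$. With $\psi(\theta)=\mathfrak G_\eps[\theta H]$, we have $\psi'(0)=\lambda\E\Pi^\eps[H]$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\log\E\,e^{\theta\sqrt\lambda\,\zeta^\eps[H]}=\psi(\theta)-\theta\psi'(0)=\tfrac12\theta^2\psi''(\theta_*)\qquad\text{for some }|\theta_*|\leq|\theta| .
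\end{equation}

\subsection{Tightness}

\begin{prop}[Tightness of the fluctuation field]\label{prop:tight}
Let $g$ be a normalized observable. The processes $(\zeta^\eps_t[g])_{t\leq T}$ are tight, their limit points are continuous, and $\E\sup_t|\zeta^\eps_t[g]|^4\leq C$.
\end{prop}

\begin{proof}
Let $|H|\leq1$ and $a\geq\max(P^\eps_W[|H|],1/\lambda)$. Taking $\theta=\pm(\lambda a)^{-1/2}$ in~\eqref{eq:taylor} and using~\eqref{eq:bern}, we get $\E\exp(|\zeta^\eps[H]|/\sqrt a)\leq C$. Hence
\begin{equation}\label{eq:four}
\E|\zeta^\eps[H]|^4\leq Ca^2 .
\end{equation}
For an interval $J=[s,s']$, let $\osc_J(\bz)\leq1$ be the oscillation of $g(\bz(\cdot))$ on $J$. It is at most $|J|\,|\bv(s)|$ if the particle does not collide during $J$. By stationarity and~\eqref{eq:size} with $j=2$,
\[
P^\eps_W[\osc_J]\leq C|J|+\frac1\mu\int_{n\geq2}n\dd\nu^W_{|J|}\leq C|J| .
\]

Divide $[0,T]$ into $\lceil\lambda\rceil$ equal cells, and let $X$ be the piecewise affine interpolation of $\zeta^\eps[g]$ on this grid. By~\eqref{eq:four}, we have $\E|X_0|^4\leq C$, and $\E|X_t-X_s|^4\leq C|t-s|^2$ for grid points $s,t$. The last bound extends to all $s,t$ by interpolation. So $X$ satisfies Kolmogorov's criterion (Theorem~\ref{A:kol}).

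On a cell $J$, the oscillation of $\zeta^\eps[g]$ is at most
\[
\sqrt\lambda\,\bigl(\Pi^\eps[\osc_J]+\E\Pi^\eps[\osc_J]\bigr)\leq|\zeta^\eps[\osc_J]|+C\lambda^{-1/2},
\]
by the bound on $\psi'(0)$ in~\eqref{eq:bern}. By~\eqref{eq:four}, its fourth moment is at most $C\lambda^{-2}$. Summing over the cells gives $\E\sup_t|\zeta^\eps_t[g]-X_t|^4\leq C/\lambda$, which concludes the proof.
\end{proof}

\subsection{Convergence of the fluctuation field}

Take $\theta=\lambda^{-1/2}$ in~\eqref{eq:taylor}. By~\eqref{eq:conv}, for every bounded measurable $H$,
\[
\log\E\,e^{\zeta^\eps[H]}\longrightarrow\tfrac12\bQ[H^2].
\]
We apply this to all linear combinations $H=\sum_j\alpha_jg_j(\bz(t_j))$. The Laplace transforms of the finite-dimensional marginals then converge to those of the Gaussian process of Theorem~\ref{theo:fluct}. With Proposition~\ref{prop:tight}, this gives the convergence in $\Traj([0,T],\R^k)$.

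The convergence in $\Traj([0,T],\mathcal S'(\mD))$ follows from Theorem~\ref{A:mit}. For the distance $\sum_j2^{-j}|(\zeta-\zeta')[g_j]|$, the moment bound of Proposition~\ref{prop:tight} makes the tail of the series small, uniformly in time and in $\eps$. Theorem~\ref{theo:fluct} is proved.\qed

\subsection{Large deviations of the empirical measure}

We first obtain a large deviation principle for $\Pi^\eps$, and then pass to its time marginals. Fix $t\in(0,T]$. Let $E$ be the space of bounded measurable functions on $\Omega_t$, and let $E'$ be its algebraic dual, with the topology of pointwise convergence. Set
\[
\Psi(H)=\bQ[e^H-1],\qquad\Psi^*(R)=\sup_{H\in E}\bigl(R[H]-\Psi(H)\bigr)\quad\text{for }R\in E' .
\]
By~\eqref{eq:conv} and Theorem~\ref{A:DG}, the measures $\Pi^\eps$ satisfy a large deviation principle in $E'$, with speed $\lambda$ and rate $\Psi^*$. The level sets of $\Psi^*$ are compact.

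For a finite nonnegative measure $R$ on $\Omega_t$, let $R_\bullet=(R_s)_{s\leq t}\in\Traj([0,t],\mM(\mD))$ be the family of its time marginals. In particular, $\Pi^\eps_\bullet=\tilde\pi^\eps$.

\begin{lemm}[Continuity of the marginals]\label{lem:cont}
If $\Psi^*(R)<\infty$, then $R$ is a finite nonnegative measure. Moreover, the map $R'\mapsto R'_\bullet$, defined on such measures, is continuous at $R$.
\end{lemm}

\begin{proof}
For $H\geq0$ and $a>0$, we have $-aR[H]\leq\Psi^*(R)+\Psi(-aH)\leq\Psi^*(R)$. So $R$ is a positive linear form. Also $aR[\ind_A]\leq\Psi^*(R)+(e^a-1)\bQ(A)$ for every measurable set $A$. Thus $R[\ind_A]\to0$ when $\bQ(A)\to0$. It follows that $R$ is a measure, absolutely continuous with respect to $\bQ$. In particular, at any given time, $R$-almost every path is continuous.

Metrize $\mM(\mD)$ by the bounded Lipschitz distance $d_{\rm BL}$. Given a grid $0=s_0<\dots<s_k=t$, put
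\[
O_j(\bz)=\sup_{s_j\leq s\leq s_{j+1}}\min\bigl(2,|\bz(s)-\bz(s_j)|\bigr).
\]
By dominated convergence and the compactness of $[0,t]$, the quantity $\max_jR[O_j]$ tends to $0$ with the mesh. Now
\[
\sup_{s\leq t}d_{\rm BL}(R'_s,R_s)\leq\max_j\Bigl(R'[O_j]+R[O_j]+d_{\rm BL}(R'_{s_j},R_{s_j})\Bigr).
\]
For a fixed grid, the right-hand side tends to $2\max_jR[O_j]$ as $R'\to R$. This proves continuity for the uniform topology, and hence for the Skorokhod topology.
\end{proof}

\begin{lemm}[Identification of the rate]\label{lem:rate}
For every $\fv\in\Traj([0,t],\mM(\mD))$,
\[
\Lambda(t,\fv)=\inf\{\Psi^*(R):R_\bullet=\fv\}.
\]
\end{lemm}

\begin{proof}
Suppose that $R_\bullet=\fv$, and let $h$ be admissible in~\eqref{def:Lambda}. Then $\{h,\fv\}=R[H_h]$. Truncate $H_h$ at $\pm n$ in the definition of $\Psi^*$, and let $n\to\infty$. Dominated convergence gives $\{h,\fv\}-\mI(t,h)+\mI(t,0)\leq\Psi^*(R)$. Hence $\Lambda(t,\fv)\leq\Psi^*(R)$.

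Conversely, suppose that $L=\Lambda(t,\fv)$ is finite. For $h\in C^\infty_c([0,t]\times\mD)$, we have $H_h\in E$ and
\[
\{h,\fv\}\leq L+\Psi(H_h).
\]
Applied to the multiples of $h$, this shows that $\{h,\fv\}=0$ whenever $H_h=0$. So $H_h\mapsto\{h,\fv\}$ is a linear form on a subspace of $E$, dominated by the convex function $L+\Psi$. By the Hahn--Banach theorem (Theorem~\ref{A:HB}), it extends to some $R\in E'$ with $R\leq L+\Psi$, that is, $\Psi^*(R)\leq L$.

By Lemma~\ref{lem:cont}, $R$ is a measure, and $\{h,R_\bullet\}=\{h,\fv\}$ for all $h\in C^\infty_c$. Solving the free transport equation, we can prescribe $h(t)$ and $\mathrm Dh$ arbitrarily among smooth compactly supported functions. Hence $R_t=\fv_t$, and $R_s=\fv_s$ for almost every $s$. By right-continuity, $R_\bullet=\fv$.
\end{proof}

Below, a \emph{basic} neighborhood in $E'$ is an open one that depends on finitely many coordinates. Such a set is measurable.

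\paragraph{Upper bound}
Let $\mathbf F$ be closed and $a<\inf_{\mathbf F}\Lambda(t,\cdot)$. If $\Psi^*(R)\leq a$, then $R_\bullet\notin\mathbf F$ by Lemma~\ref{lem:rate}. By Lemma~\ref{lem:cont}, $R$ has a basic neighborhood in which no measure has its marginals in $\mathbf F$. Finitely many of these neighborhoods cover the compact set $\{\Psi^*\leq a\}$. Let $\mathcal U$ be their union. Since $\Psi^*>a$ on the closed complement of $\mathcal U$,
\[
\limsup_{\eps\to0}\frac1\lambda\log\Pro(\tilde\pi^\eps\in\mathbf F)\leq\limsup_{\eps\to0}\frac1\lambda\log\Pro(\Pi^\eps\notin\mathcal U)\leq-a .
\]

\paragraph{Lower bound}
Let $\mathbf O$ be open, and let $R$ satisfy $\Psi^*(R)<\infty$ and $R_\bullet\in\mathbf O$. By Lemma~\ref{lem:cont}, $R$ has a basic neighborhood $\mathcal U$ in which every measure has its marginals in $\mathbf O$. Therefore
\[
\liminf_{\eps\to0}\frac1\lambda\log\Pro(\tilde\pi^\eps\in\mathbf O)\geq\liminf_{\eps\to0}\frac1\lambda\log\Pro(\Pi^\eps\in\mathcal U)\geq-\Psi^*(R).
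\]
Optimizing over $R$ and using Lemma~\ref{lem:rate} completes the proof of Theorem~\ref{theo:LD}.\qed

\appendix
\section{Classical results}\label{app}

\begin{theo}[Kolmogorov, {\cite[Theorems~I.2.1 and~XIII.1.8]{RY}}]\label{A:kol}
Consider continuous real processes on $[0,T]$ that satisfy $\E|X_0|^4\leq C$ and $\E|X_t-X_s|^4\leq C|t-s|^2$, with a common constant $C$. They are tight for the uniform topology, and $\E\sup_t|X_t|^4$ is bounded in terms of $C$ and $T$.
\end{theo}

\begin{theo}[Mitoma, \cite{Mi}]\label{A:mit}
Let $X^n$ be c\`adl\`ag processes on $[0,T]$ with values in the dual of a nuclear Fr\'echet space, such as the Schwartz space $\mathcal S(\mD)$. Suppose that $X^n[g]$ is tight for each test function $g$, and that all the vectors $(X^n_{t_j}[g_j])_{j\leq k}$ converge in law. Then $X^n$ converges in law for the Skorokhod topology.
\end{theo}

\begin{theo}[Dawson--G\"artner and G\"artner--Ellis, {\cite[Corollary~4.6.11]{DZ}}]\label{A:DG}
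Let $E$ be a real vector space. Give its algebraic dual $E'$ the topology and the $\sigma$-field generated by the evaluations. Let $\Pi^\eps$ be random elements of $E'$, and let $\lambda\to\infty$ as $\eps\to0$. Suppose that $\lambda^{-1}\log\E\,e^{\lambda\Pi^\eps[H]}\to\Psi(H)$ for all $H\in E$, where $\Psi$ is finite and differentiable on each finite-dimensional subspace. Then the Legendre transform $\Psi^*$ has compact level sets, and for every measurable set $A$,
\[
-\inf_{A^\circ}\Psi^*\leq\liminf_{\eps\to0}\frac1\lambda\log\Pro(\Pi^\eps\in A)\leq\limsup_{\eps\to0}\frac1\lambda\log\Pro(\Pi^\eps\in A)\leq-\inf_{\bar A}\Psi^* .
\]
\end{theo}

\begin{theo}[Hahn--Banach, {\cite[Theorem~III.5]{RS}}]\label{A:HB}
Let $\Theta$ be a finite convex function on a real vector space. A linear form defined on a subspace, and bounded above by $\Theta$ there, extends to a linear form bounded above by $\Theta$ on the whole space.
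\end{theo}

\end{document}
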